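# A short proof of the structure theorem for stretched Brownian motion

Claude

*Autonomous unpublished manuscript*

**Abstract.** Backhoff-Veraguas, Beiglböck, Huesmann and Källblad proved that the martingale Benamou–Brenier problem has a unique optimizer. They showed that it is a Bass martingale on each cell of a convex paving when $d=1$, and when $d=2$ and the terminal law has a density. The known proof in higher dimensions rests on a difficult dual attainment theorem. We give a short proof that works in every dimension and needs no density. It uses only approximate Lagrange multipliers, and its main step is a boundedness argument for a sequence of vectors in $\mathbb R^d$.

## 1. Introduction

Let $\mu,\nu$ be probability measures on $\mathbb R^d$ with finite second moments and $\mu\preceq_c\nu$ in convex order. Write $\gamma_s=N(0,sI)$ and $\gamma=\gamma_1$. Throughout, $B$ is a $d$-dimensional Brownian motion with $B_0=0$.

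A *candidate* is a martingale $M_t=M_0+\int_0^t\sigma_s\,dB_s$ with $M_0\sim\mu$ and $M_1\sim\nu$, in any filtration for which $B$ is a Brownian motion. The martingale Benamou–Brenier problem is
$$
\text{maximize}\quad \mathbb E\int_0^1\operatorname{tr}\sigma_t\,dt\quad\text{over all candidates.}\tag{MBB}
$$

A *Bass martingale*, called a standard stretched Brownian motion in [BBHK], is a continuous process with the law of
$$
\mathbb E\big[\nabla F(A+B_1)\,\big|\,A,(B_s)_{s\le t}\big],\qquad 0\le t\le1.
$$
Here $F:\mathbb R^d\to\mathbb R$ is convex, $A$ is independent of $B$, and $\nabla F(A+B_1)\in L^2$. No moments are required of $A$.

A *convex paving* is a family of disjoint, relatively open convex sets, called *cells*, that covers $\mu$-almost every point. Write $C(x)$ for the cell containing $x$.

- The paving is *invariant* for a coupling $\rho=\mu(dx)\rho_x(dy)$ if $\rho_x(\overline{C(x)})=1$ for $\mu$-a.e. $x$.
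- It is *finer* than a paving with cells $C'(x)$ if $C(x)\subseteq C'(x)$ for $\mu$-a.e. $x$.
- It is *measurable* if, on a Borel set of full $\mu$-measure, $x\mapsto\operatorname{dist}(p,C(x))$ is Borel for every $p$. This is measurability of $x\mapsto\overline{C(x)}$ for the Wijsman topology, and it allows conditioning on the cell.

The pair $(\mu,\nu)$ is *irreducible* if, whenever $\mu(E)>0$ and $\nu(U)>0$, some martingale coupling of $\mu$ and $\nu$ charges $E\times U$. For $d=1$, put $u_\mu(p)=\int|x-p|\,\mu(dx)$. The *irreducible components* $I_k$ are the connected components of the open set $\{u_\mu<u_\nu\}$.

**Theorem.**

**(a)** *Problem (MBB) has an optimizer $M^*$, which is unique in law.*

**(b)** *Let $\pi_x=\operatorname{law}(M_1^*\mid M_0^*=x)$, let $K_x$ be the closed convex hull of $\operatorname{supp}\pi_x$, and let $C_x$ be the relative interior of $K_x$. For $x$ in a Borel set $S$ with $\mu(S)=1$, we have $x\in C_x$, and the sets $C_x$ form a convex paving. For each cell $C$ there are a convex $F_C:\mathbb R^d\to\mathbb R$ and a Borel $b_C:S\cap C\to\mathbb R^d$ such that, for every $x\in S\cap C$, the process $M^*$ given $M_0^*=x$ has the law of*
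$$
\mathbb E\big[\nabla F_C(b_C(x)+B_1)\,\big|\,(B_s)_{s\le t}\big],\qquad 0\le t\le 1.
$$
*Thus $M^*$ is a Bass martingale on each cell, with $A=b_C(M_0^*)$.*

**(c)** *This paving is measurable. For each $t\in(0,1]$, it is the finest convex paving invariant for $\pi^t=\operatorname{law}(M_0^*,M_t^*)$. It is also the finest convex paving invariant for all martingale couplings of $\mu$ and $\nu$. If $(\mu,\nu)$ is irreducible, one cell has full measure, so $M^*$ is a Bass martingale.*

**(d)** *For $d=1$, a candidate $M$ has the law of $M^*$ if and only if, for every $k$, it is a Bass martingale conditionally on $M_0\in I_k$.*

### Previous proofs

In the numbering of the arXiv version of [BBHK], part (a) is Theorem 1.5 and part (d) is Theorem 3.1. Their Theorem 3.13 says that, for $d=2$ and absolutely continuous $\nu$, the optimizer is a Bass martingale on each cell of the finest $\pi^t$-invariant paving. It is contained in (b) and (c).

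The proof of the structure theorem in [BBHK] uses dynamic programming, the strong Markov property, and a monotonicity principle obtained by descriptive set theory. It then needs five lemmas on the ways in which two convex sets in the plane can meet.

The best known results in general dimension are the following.

- Backhoff-Veraguas, Beiglböck, Schachermayer and Tschiderer [BBST] proved that $M^*$ is a Bass martingale for irreducible pairs. The technical core of their paper is attainment in a relaxed dual problem, whose optimizer need not be integrable.
- Schachermayer and Tschiderer [ST] obtained the decomposition for general pairs. They build on [BBST] and analyse limits of dual optimizing sequences modulo affine functions. They also identify the paving with that of De March and Touzi [DT]; see also Obłój and Siorpaes [OS].
- Hasenbichler, Joseph, Loeper, Obłój and Pammer [HJLOP] construct Bass martingales for irreducible pairs with moments of order $p>1$, through the convergence analysis of a martingale Sinkhorn algorithm.
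- Beiglböck, Hasenbichler and Pammer [BHP] reduce the Bass property to the case of two starting points, for cyclically monotone couplings whose conditional laws are equivalent. They settle that case by quoting [BBST].

It is also shown in [BHP] that for $d\ge2$ a Bass martingale need not be optimal. So the "if" direction of (d) does not extend to $d\ge2$ without further hypotheses, and we make no such claim.

### What is new

The contribution is the proof. We never construct a dual optimizer or take a limit of potentials. We use no dynamic programming, Markov property, measurable selection, prior theory of pavings, or case distinction on the dimensions of cells. No result from the papers above is used.

The minimax theorem gives approximate multipliers $a_n(x)\in\mathbb R^d$ for the martingale constraint. Swapping the endpoints of two paths gives inequality (2) below. If $C_x$ and $C_{x'}$ meet, that inequality forces $a_n(x)-a_n(x')$ to stay bounded in the relevant directions. Any limit point then translates the transport map at $x$ into the one at $x'$.

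Steps 1–3 prove (a) and (b). Step 4 identifies the paving, and Step 5 treats the line.

Several ingredients are borrowed.

- The reduction of (MBB) to $\mathbb E[M_1\cdot B_1]$ and the idea of comparing two starting points come from [BBHK].
- The function $\max_qL(q,a)$ in Step 1 is a form of the Bass functional of [BST, BPS].
- Summable duality gaps are a classical route to cyclical monotonicity, as in [AP], and are also used in [ST].
- Lemma 1 is a form of Minty's argument [M].
- The boundedness argument is the usual one for multipliers under a relative interior condition in finite dimensions.

## 2. Standard tools

Besides disintegration and Brownian martingale representation, we use the following classical facts.

**Strassen's theorem** [Str]. If $\mu\preceq_c\nu$, then a martingale coupling of $\mu$ and $\nu$ exists.

**Minimax theorem** [Si]. Let $\mathcal Q$ and $\mathcal A$ be convex subsets of Hausdorff topological vector spaces, with $\mathcal Q$ compact. If $L:\mathcal Q\times\mathcal A\to\mathbb R$ is affine and continuous in each variable, then $\inf_a\max_qL=\max_q\inf_aL$.

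**Kantorovich duality, without attainment** [V, Theorem 5.10(i), for the cost $|w-y|^2/2$]. For probability measures $\eta,\nu$ with finite second moments,
$$
\max_{W\sim\eta,\;Y\sim\nu}\mathbb E[W\cdot Y]=\inf\Big(\int\varphi\,d\eta+\int\psi\,d\nu\Big).
$$
The infimum is over continuous real functions of at most quadratic growth with $\varphi(w)+\psi(y)\ge w\cdot y$ for all $w,y$.

**Convex functions** [R, §§24–25]. A set $\Gamma\subseteq\mathbb R^d\times\mathbb R^d$ is *cyclically monotone* if $\sum_i z_i\cdot(y_i-y_{i+1})\ge0$ for all finite, cyclically indexed families $(z_i,y_i)\in\Gamma$. Such a set lies in the graph of the subdifferential of a proper convex function. A finite convex function is differentiable a.e., and its subdifferential is locally bounded and has closed graph.

**Relative interiors** [R, §6]. Nonempty convex sets satisfy $\operatorname{ri}\overline K=\operatorname{ri}K$ and $\operatorname{ri}(K-K')=\operatorname{ri}K-\operatorname{ri}K'$. If $K\subseteq\overline{K'}$ and $K$ meets $\operatorname{ri}K'$, then $\operatorname{ri}K\subseteq\operatorname{ri}K'$.

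**Rearrangement inequality.** Let a bounded $U$ and an integrable $Y$ be nondecreasing functions of the same real random variable. If $Y^*$ has the law of $Y$, then $\mathbb E[UY^*]\le\mathbb E[UY]$.

We also need one elementary lemma.

**Lemma 1.** *Let $F:\mathbb R^d\to\mathbb R$ be convex and differentiable at each point of a dense set $D$. Let $K$ be a closed convex set containing $\nabla F(D)$. Suppose that $z_0,y_0\in\mathbb R^d$ and $c\in[0,\infty)$ satisfy*
$$
(z-z_0)\cdot(\nabla F(z)-y_0)\ge-c\qquad\text{for all }z\in D.
$$
*Then $y_0\in K$. If $c=0$ and $F$ is differentiable at $z_0$, then $y_0=\nabla F(z_0)$.*

*Proof.* Fix $e\in\mathbb R^d$ and $s>0$, and let $z\to z_0+se$ within $D$. Any limit point $y_s$ of $\nabla F(z)$ lies in $K\cap\partial F(z_0+se)$ and satisfies
$$
e\cdot(y_s-y_0)\ge-c/s.
$$
Letting $s\to\infty$ gives $\sup_{y\in K}e\cdot y\ge e\cdot y_0$. This holds for every $e$, so $y_0\in K$. Under the additional assumptions, letting $s\to0$ gives $e\cdot(\nabla F(z_0)-y_0)\ge0$ for every $e$. ∎

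## 3. Proof of the theorem

### Step 1. Approximate multipliers

Let $\mathcal Q$ be the set of laws of triples $(X,Z,Y)$ with $(X,Z)\sim\mu\otimes\gamma$ and $Y\sim\nu$. It is convex and weakly compact. For $q\in\mathcal Q$ and bounded continuous $a:\mathbb R^d\to\mathbb R^d$, put
$$
L(q,a)=\mathbb E_q\big[Z\cdot Y+a(X)\cdot(Y-X)\big].
$$
This is affine in each variable and continuous in $a$ for the supremum norm. It is continuous in $q$ because the fixed marginals make the integrand uniformly integrable.

The set $\mathcal Q_0=\{q\in\mathcal Q:\mathbb E_q[Y\mid X]=X\}$ is defined by the equations $L(q,a)=L(q,0)$ for all $a$, so it is compact. It is nonempty by Strassen's theorem. Hence the maximum
$$
P=\max_{q\in\mathcal Q_0}\mathbb E_q[Z\cdot Y]
$$
is attained. For $q\notin\mathcal Q_0$ we have $\inf_aL(q,a)=-\infty$. The minimax theorem therefore gives functions $a_n$ with
$$
\max_{q\in\mathcal Q}L(q,a_n)\le P+2^{-n}.
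$$

As $q$ ranges over $\mathcal Q$, the pair $(Z+a_n(X),Y)$ realizes every coupling of its two fixed marginals: sample $Y$ conditionally on $Z+a_n(X)$. Choose Kantorovich potentials $\varphi_n,\psi_n$ for these marginals that come within $2^{-n}$ of the infimum, and set
$$
g_n(x,z,y)=\varphi_n(z+a_n(x))+\psi_n(y)-(z+a_n(x))\cdot y\ \ge0.
$$
Since $\mathbb E_q[a_n(X)\cdot X]$ does not depend on $q$, we have $\mathbb E_qg_n\le\max_{q'}L(q',a_n)-L(q,a_n)+2^{-n}$. Thus
$$
\mathbb E_q\,g_n(X,Z,Y)\le P-\mathbb E_q[Z\cdot Y]+2^{1-n}\qquad\text{for all }q\in\mathcal Q_0.\tag{1}
$$

For any two triples $(x,z,y)$ and $(x',z',y')$, the inequality $g_n(x,z,y')+g_n(x',z',y)\ge0$ rearranges to
$$
\big(z-z'+a_n(x)-a_n(x')\big)\cdot(y-y')\ \ge\ -g_n(x,z,y)-g_n(x',z',y').\tag{2}
$$

### Step 2. Existence and uniqueness

Let $\Gamma_x=\{(z,y):g_n(x,z,y)\to0\}$. This set is cyclically monotone, because for any cycle in $\Gamma_x$,
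$$
\sum_iz_i\cdot(y_i-y_{i+1})=\sum_i\big(g_n(x,z_i,y_{i+1})-g_n(x,z_i,y_i)\big)\ge-\sum_ig_n(x,z_i,y_i)\longrightarrow0.
$$
Choose a proper convex $F_x$ with $\Gamma_x\subseteq\partial F_x$. The choice need not be measurable in $x$.

Let $q^*=\mu(dx)\gamma(dz)\kappa_{x,z}(dy)$ be any maximizer in $\mathcal Q_0$. By (1), $\sum_n\mathbb E_{q^*}g_n<\infty$, so $(Z,Y)\in\Gamma_X$ almost surely. Hence the following hold for all $x$ in a Borel set $S$ of full $\mu$-measure:

- the measure $\gamma(dz)\kappa_{x,z}(dy)$ is concentrated on $\Gamma_x$;
- its second marginal $\pi_x$ has finite second moment and mean $x$.

For $x\in S$, the convex function $F_x$ is finite a.e., hence everywhere. It is therefore differentiable a.e., and
$$
\kappa_{x,z}=\delta_{\nabla F_x(z)}\quad\text{for a.e. }z.
$$
The functions $F_x$ were chosen without reference to $q^*$, so the maximizer is unique.

Let $T(x,z)$ be the mean of $\kappa_{x,z}$, or $0$ if it has none. Then $T$ is Borel, $Y=T(X,Z)$ under $q^*$, and $T(x,\cdot)=\nabla F_x$ a.e. for each $x\in S$.

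Now let $M$ be a candidate. The law of $(M_0,B_1,M_1)$ belongs to $\mathcal Q_0$, so the Itô isometry gives
$$
\mathbb E\int_0^1\operatorname{tr}\sigma_t\,dt=\mathbb E[B_1\cdot M_1]\le P.
$$
Equality holds exactly when $M_1=T(M_0,B_1)$. In that case the martingale property gives
$$
M_t=\int T(M_0,B_t+u)\,\gamma_{1-t}(du),\tag{3}
$$
which determines the law of $M$.

Conversely, take $X\sim\mu$ independent of $B$, and put $M_t^*=\mathbb E[T(X,B_1)\mid X,(B_s)_{s\le t}]$. Then $M_0^*=X$, and by martingale representation $M^*$ is a candidate. Its value is $P$. This proves (a).

### Step 3. Overlapping cells give translated maps

For $x\in S$, the law $\pi_x$ is the image of $\gamma$ under $\nabla F_x$. Its mean $x$ lies in $C_x=\operatorname{ri}K_x$. Indeed, a linear functional that attains its maximum over $K_x$ at the mean is $\pi_x$-a.s. constant, and hence constant on $K_x$.

Let $D_x$ be the set of $z$ such that $\nabla F_x(z)$ exists, lies in $K_x$, and satisfies $(z,\nabla F_x(z))\in\Gamma_x$. Its complement is Lebesgue null. Hence $R_x=\nabla F_x(D_x)$ has closed convex hull $K_x$, and so $\operatorname{conv}R_x\supseteq C_x$.

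**Lemma 2.** *Let $x,x'\in S$ satisfy $C_x\cap C_{x'}\ne\emptyset$. Let $b_n$ be the orthogonal projection of $a_n(x)-a_n(x')$ onto $V=\operatorname{span}(K_x-K_{x'})$. Then $K_x=K_{x'}$, the sequence $b_n$ converges to some $b$, and*
$$
\nabla F_x(z)=\nabla F_{x'}(z+b)\quad\text{for a.e. }z.\tag{4}
$$

*Proof.* By (2), for all $z\in D_x$ and $z'\in D_{x'}$,
$$
\liminf_n\ (z+b_n-z')\cdot\big(\nabla F_x(z)-\nabla F_{x'}(z')\big)\ge0.\tag{5}
$$
So the convex cone $\{w\in V:\inf_nb_n\cdot w>-\infty\}$ contains $R_x-R_{x'}$. By convexity it contains
$$
C_x-C_{x'}=\operatorname{ri}(K_x-K_{x'}).
$$
This set contains $0$ by assumption, so it is a neighbourhood of $0$ in $V$. The cone is therefore all of $V$. Testing against a basis of $V$ and its negatives shows that $(b_n)$ is bounded.

Let $b$ be any limit point of $(b_n)$. By (5),
$$
\big(z'-(z+b)\big)\cdot\big(\nabla F_{x'}(z')-\nabla F_x(z)\big)\ge0\qquad(z\in D_x,\ z'\in D_{x'}).
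$$
Apply Lemma 1 to $F_{x'}$ with $z_0=z+b$, $y_0=\nabla F_x(z)$ and $c=0$. This gives (4). Translates of $\gamma$ have the same null sets, so $\pi_x$ and $\pi_{x'}$ are equivalent. Hence $K_x=K_{x'}$.

Finally, let $e\in V$ be the difference of two limit points. By (4), the locally Lipschitz function $F_{x'}(\cdot+e)-F_{x'}$ has zero gradient a.e., so it equals a constant $r$. The subgradient inequality in the directions $\pm e$ gives $\pm e\cdot\nabla F_{x'}\le\pm r$. Thus $e\cdot y=r$ on $K_{x'}=K_x$. It follows that $e\perp V$, so $e=0$. ∎

By Lemma 2, any two of the sets $C_x$, $x\in S$, are equal or disjoint. Given a cell $C$, fix $x'\in S\cap C$ and put
$$
F_C=F_{x'},\qquad b_C(x)=\lim_n\operatorname{proj}_{\operatorname{span}(C-C)}\big(a_n(x)-a_n(x')\big)\quad(x\in S\cap C).
$$
The map $b_C$ is Borel, being a pointwise limit of continuous maps. By (4), $T(x,\cdot)=\nabla F_C(b_C(x)+\cdot)$ a.e. for every $x\in S\cap C$. Substituting this in (3) proves (b).

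### Step 4. Identification of the paving

*The conditional support at time $t$ has closed convex hull $K_x$.* For $t=1$ this is the definition of $K_x$. Fix $x\in S$ and $0<t<1$, and put
$$
H(w)=\int F_x(w+u)\,\gamma_{1-t}(du),\qquad f_{x,t}(w)=\int T(x,w+u)\,\gamma_{1-t}(du).
$$
We have $\nabla F_x\in L^2(\gamma)$. Also $F_x\in L^1(\gamma)$, since it lies above an affine function and below $F_x(0)+z\cdot\nabla F_x(z)$. The density of $N(w,(1-t)I)$ is bounded by a multiple of the density of $\gamma$, locally uniformly in $w$. So $H$ is a finite convex function with continuous gradient $f_{x,t}$.

By (3), the support of $\pi_x^t$ is the closure of $f_{x,t}(\mathbb R^d)$. Let $K$ be its closed convex hull. Each value of $f_{x,t}$ is an average of points of $K_x$, so $K\subseteq K_x$.

For the reverse inclusion, let $z_0\in D_x$ and $y_0=\nabla F_x(z_0)$. Jensen's inequality gives $H\ge F_x$, so for all $w$,
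$$
(w-z_0)\cdot\nabla H(w)\ge H(w)-H(z_0)\ge(w-z_0)\cdot y_0+F_x(z_0)-H(z_0).
$$
Lemma 1 gives $y_0\in K$. Thus $R_x\subseteq K$, and $K=K_x$.

*The paving is measurable.* By what we just proved, $\operatorname{dist}(p,K_x)$ is the infimum of the distances from $p$ to the rational convex combinations of the points $f_{x,1/2}(w)$, $w\in\mathbb Q^d$. This is a countable infimum of Borel functions of $x\in S$.

*It is the finest $\pi^t$-invariant paving.* We have shown that it is $\pi^t$-invariant. If a paving with cells $C'(x)$ is also $\pi^t$-invariant, then $K_x\subseteq\overline{C'(x)}$ for a.e. $x$. Since $x\in K_x\cap C'(x)$, it follows that $C_x\subseteq C'(x)$.

*It is invariant for every martingale coupling $\rho$.* Take $(X,Y)\sim\rho$ and an independent $Z\sim\gamma$. By (1) and Fatou's lemma, $\liminf_ng_n(X,Z,Y)<\infty$ almost surely. Consider any $(x,z_0,y_0)$ with $x\in S$ and $c=\liminf_ng_n(x,z_0,y_0)<\infty$. Inequality (2) with $x'=x$ yields
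$$
(z-z_0)\cdot(\nabla F_x(z)-y_0)\ge-c\qquad(z\in D_x).
$$
Lemma 1 gives $y_0\in K_x$. Hence $\rho_x(K_x)=1$ for a.e. $x$. Since $\pi^1$ is itself a martingale coupling of $\mu$ and $\nu$, the paving is the finest one invariant for all of them.

*The irreducible case.* Let $U$ be an open ball with rational centre and radius such that $\nu(U)>0$. Let $E$ be the Borel set $\{x\in S:K_x\cap U=\emptyset\}$. No martingale coupling charges $E\times U$, so irreducibility gives $\mu(E)=0$. Hence $\operatorname{supp}\nu\subseteq K_x$ for a.e. $x$. Since also $\operatorname{supp}\pi_x\subseteq\operatorname{supp}\nu$ for a.e. $x$, almost every $K_x$ equals the closed convex hull of $\operatorname{supp}\nu$. This proves (c).

### Step 5. Dimension one

On the line, each cell is a point or an open interval. There are at most countably many intervals, and we remove from $S$ those of $\mu$-measure zero. In the formula
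$$
u_\nu(p)-u_\mu(p)=\int\Big(\int|y-p|\,\pi_x(dy)-|x-p|\Big)\mu(dx),
$$
the integrand is nonnegative. It is positive exactly when $\pi_x$ charges both sides of $p$, that is, when $p$ is an interior point of $K_x$. So the remaining intervals are exactly the components $I_k$, and (b) gives the "only if" direction of (d).

By (c), every candidate is constant on $\{M_0\notin\bigcup_kI_k\}$. Moreover, the law $\nu_k$ of $M_1$ given $M_0\in I_k$ is the same for all candidates. Indeed, (c) shows that it lives on $\overline{I_k}$ and equals $\nu/\mu(I_k)$ on $I_k$. Its masses at the endpoints are then determined by its total mass and its mean.

Suppose that, given $M_0\in I_k$, a candidate $M$ is a Bass martingale with data $F$ and $A$. On the space carrying this representation, put
$$
Z=B_1,\qquad Y=F'(A+Z),\qquad X=\mathbb E[Y\mid A],\qquad Y^*=T(X,Z).
$$
Then $X\sim\mu(\cdot\mid I_k)$. Both $Y$ and $Y^*$ have law $\nu_k$ and conditional mean $X$ given $A$. Let $\theta_m(s)=\max(-m,\min(s,m))$. The rearrangement inequality and the equality of the conditional means give
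$$
\mathbb E\big[\theta_m(A+Z)(Y-Y^*)\big]\ge0,\qquad\mathbb E\big[\theta_m(A)(Y-Y^*)\big]=0.
$$
The difference $\theta_m(A+Z)-\theta_m(A)$ is bounded in absolute value by $|Z|$ and tends to $Z$. Subtracting and using dominated convergence, we get $\mathbb E[ZY]\ge\mathbb E[ZY^*]$.

Replace the conditional law of $q^*$ on $\{X\in I_k\}$ by the law of this triple $(X,Z,Y)$. The result lies in $\mathcal Q_0$ and has value at least $P$. By the uniqueness in Step 2, $Y=T(X,Z)$. The Bass martingale is therefore given by (3), so it has the law of $M^*$ conditioned on $M_0^*\in I_k$. If this holds for every $k$, then $M$ has the law of $M^*$. This proves (d) and completes the proof of the theorem. ∎

**Remark.** If only (a) is wanted, the linear formulation on $\mathcal Q_0$ lets one replace the multipliers by Brenier's theorem. A maximizer exists by compactness. Under any maximizer, the law of $(Z,Y)$ given $X=x$ is an optimal quadratic coupling of its marginals for a.e. $x$. Otherwise a measurable choice of optimal couplings [V, Corollary 5.22] would increase the value. By Brenier's theorem, an optimal coupling with first marginal $\gamma$ lies on a graph, so $Y$ is a function of $(X,Z)$. Applying this to the average of two maximizers shows that they coincide, and the argument around (3) then gives (a).
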